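\documentclass[a4paper]{article}
\usepackage[hmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\tow[2]{2\uparrow_{#1}(#2)}
\newcommand\C{\mathcal{C}}
\newcommand\A{\mathcal{A}}
\newcommand\qin{q_{\mathrm{in}}}
\newcommand\qout{q_{\mathrm{out}}}
\newcommand\op[1]{\mathit{#1}}

\title{Width, Depth and the Complexity of\\ Concurrent Collapsible Pushdown Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A collapsible pushdown stack models a thread with higher-order procedure calls.
With several such stacks, reachability is known to be decidable for ordered,
phase-bounded and scope-bounded runs. The complexity of these problems was left
open, as was the existence of a common framework playing the role that
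tree-width plays at first order. We give such a framework by assigning to runs
a width and a depth. At order $n\ge2$, control state reachability by runs of
depth $d$ and given width is $d(n-1)$-EXPTIME-complete, and the configurations
from which such a run exists form a regular set. We deduce that reachability is
$m(n-1)$-EXPTIME-complete for $m$ ordered stacks, $\zeta(n-1)$-EXPTIME-complete
for $\zeta$ phases, and $(n-1)$-EXPTIME-complete for bounded scope.
\end{abstract}

\section{Introduction}

A program whose recursive threads share a finite memory can be modelled by a
finite control with one stack per thread. Two stacks already simulate a Turing
machine, so analyses of such programs explore only some of their runs. One may
bound the number of contexts~\cite{QR05} or phases~\cite{LMP07}, bound the
scope of each push~\cite{LN11}, or order the stacks~\cite{BCCC96,ABH08}. These
restrictions have a common explanation. Draw a run as a line and join each pop
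to its push. Each restriction then gives graphs of bounded
tree-width~\cite{MP11,LP12} and split-width~\cite{CGK12}, and any such bound
makes reachability decidable.

Threads that pass functions as arguments need the nested stacks of collapsible
pushdown systems (CPDSs), which are as expressive as higher-order recursion
schemes~\cite{HMOS08}. For one stack of order $n\ge2$, control state
reachability is $(n-1)$-EXPTIME-complete~\cite{E91,BCHS12}. Tree-width no
longer explains this. A character can be copied and then popped many times, and
the runs of a single order-$2$ stack already contain grids~\cite{H13,AGS16}.

Seth~\cite{S09} studied phase-bounded higher-order systems without collapse.
Hague~\cite{H13} then proved that control state reachability and global
reachability are decidable for CPDSs under three restrictions. His upper bounds
are $m(n-1)$-EXPTIME for $m$ ordered stacks, $\zeta(n-1)$-EXPTIME for $\zeta$
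phases, and $(n-1)$-EXPSPACE for bounded scope. He asked for matching lower
bounds, for an extension to the relaxed scope bound of~\cite{LN12}, and for a
general framework capturing all three restrictions. Clemente, Parys, Salvati
and Walukiewicz~\cite{CPSW15} later placed \emph{alternating} ordered systems in
$mn$-EXPTIME, using a model that does not treat phases or scopes. Aiswarya,
Gastin and Saivasan~\cite{AGS16} bounded the split-width of one order-$2$ stack
when each character is popped boundedly often. Non-elementary lower bounds are
known at first order for branching-time properties~\cite{ABKS12} and
games~\cite{MW20}, but these do not apply to plain reachability.

Here we answer Hague's three questions for every order $n\ge2$.
\begin{compactenum}
\item A general framework (\S\ref{sec:width}). We define the \emph{width} and
  \emph{depth} of a run. Bounding both covers the three restrictions, and every
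  class of first-order runs of bounded tree-width. At depth $d$, control state
  reachability is $d(n-1)$-EXPTIME-complete, and global reachability has a
  regular solution.
\item Optimal bounds for ordered and phase-bounded CPDSs (\S\ref{sec:ordered}).
  Hague's upper bounds are tight, even without collapse and, for phases, with
  only two stacks. The lower bounds are in \S\ref{sec:lower}.
\item A better algorithm for scope-bounded CPDSs (\S\ref{sec:scope}). We lower
  $(n-1)$-EXPSPACE to the optimal $(n-1)$-EXPTIME, also for the relaxed bound.
\end{compactenum}

Several ingredients are borrowed. Our clauses are the long-form transitions of
the saturation method of Broadbent, Carayol, Hague and Serre~\cite{BCHS12}, and
we view stacks as terms as in~\cite{CPSW15}. The induction on depth follows
Atig's induction on stacks~\cite{A12} and Hague's extended CPDSs. The lower
bounds chain together two simulations due to Engelfriet~\cite{E91}. The main new
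tool is a locality property of collapsible stacks (Lemma~\ref{lem:meet}), which
lets saturation be carried out inside the bags of a tree decomposition.

\section{Preliminaries}

Let $\tow{0}{x}=x$ and $\tow{k+1}{x}=2^{\tow{k}{x}}$. The order $n\ge2$ is
fixed throughout, and the degrees of polynomials may depend on it.

\subsection{Collapsible Stacks}

We use the annotated stacks of~\cite{BCHS12,H13}. A non-empty order-$k$ stack is
determined by its top character $a$, the annotation $y_0$ of that character,
and, for $1\le l\le k$, the part $y_l$ of its topmost order-$l$ stack that lies
below the top element. We write it $a(y_0,\dots,y_k)$ and call it a
\emph{record} of order $k$, with \emph{label} $a$ and \emph{fields} $y_l$. For
$l\ge1$ the field $y_l$ is a record of order $l$ or is empty ($\varepsilon$).
The field $y_0$ is a record of any order or is empty.

When $a(x_0,\dots,x_n)$ is a whole stack of the system, we keep $a$ in the
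control state and call $x_0,\dots,x_n$ the \emph{registers} of the stack.
Besides $\op{noop}$, the operations are
\[
\begin{array}{lll}
\op{push}^k_a & (x_0,x_1):=(x_k,\ a(x_0,x_1)) & (2\le k\le n),\\
\op{copy}_{k,a} & x_k:=a(x_0,\dots,x_k) & (2\le k\le n),\\
\op{pop}_{k,a} & (x_0,\dots,x_k):=(y_0,\dots,y_k),\text{ provided }x_k=a(y_0,\dots,y_k) & (1\le k\le n),\\
\op{collapse}_{k,a} & (x_0,\dots,x_k):=(y_0,\dots,y_k),\text{ provided }x_0=a(y_0,\dots,y_k) & (1\le k\le n).
\end{array}
\]
The first two each \emph{create} one record. The last two are \emph{consuming}:
they have order $k$ and \emph{open} a record. As usual, an operation that would
leave no top character is undefined.

\subsection{Multi-Stack CPDSs}

\begin{definition}[Multi-Stack CPDS]
An \emph{$n$-MCPDS} is a tuple $\C=(Q,\Sigma,R_1,\dots,R_m)$, where $Q$ is a
finite set of states, $\Sigma$ is a finite set of labels, and each $R_i$ is a
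finite set of rules $(q,o,q')$ that apply an operation $o$ to stack $i$.
\end{definition}

In the \emph{standard format} of~\cite{H13}, rules instead read and rewrite top
characters. A system in that format with control states $P$ is simulated step
for step by taking $Q=P\times\Sigma^m$, which is polynomial for fixed $m$.
Sections~\ref{sec:ordered}--\ref{sec:lower} use the standard format.

The \emph{control state reachability problem} asks for a run from a state
$\qin$, with all registers empty, to a state $\qout$. The \emph{global} problem
asks for the set of all configurations that have a run to $\qout$. A set of
configurations is \emph{regular} if it is a finite union of sets
$\{q\}\times L_1\times\dots\times L_m$, where each $L_i$ is recognised by a
finite tree automaton.

\subparagraph*{Edges and Closed Intervals}

Number the steps of a run $1,2,\dots$, and let \emph{time} $\tau$ be the moment
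after step $\tau$. A record keeps its identity when it is copied. If step $t$
opens a record created by step $s$, then $s=\op{src}(t)$ is the \emph{source} of
$t$, and $(s,t)$ is an \emph{edge} with \emph{span} $[s,t]$. One step may be the
source of many edges. However, \emph{a record of order $n$ is opened at most
once}: afterwards its stack contains only its proper subterms and records
created later.

An interval of steps is \emph{closed} if it contains the source of each of its
consuming steps. A run from empty registers is closed. By induction on its
length, the rule sequence of a closed interval can be executed from any register
contents, and always has the same edges. During it, each register holds either
the initial content of some register or a record created in the interval, in a
pattern that does not depend on those contents.

\subparagraph*{Decorations}

Suppose that records are given values in a finite set $V$, and that the value of
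a new record is a function of its order, its label and the values of its fields.
Then the values of the registers of a stack can be tracked in the control state.
We extend the label of each new record with the values of its fields, and
restore these when it is opened. The \emph{decorated} system has the same runs
with the same edges, and is larger by a factor $|V|^{O(n)}$.

\section{Bounded-Width CPDS}\label{sec:width}

We take the tree-width of a run only after contracting intervals that are
controlled by one stack. The other stacks may be used inside such an interval,
provided this use is local and is itself simpler.

\begin{definition}[Width and Depth]\label{def:width}
An interval without consuming steps has width $w$ and depth $0$. A closed
interval $I$ has width $w$ and depth $d\ge1$ if it can be cut into (possibly
empty) intervals called \emph{cells}, each with a stack as its \emph{owner}, and
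there is a set $E$ of consuming steps of $I$, such that the following hold.
\begin{compactenum}
\item Each step of $E$ acts on the owner of its cell. The \emph{gaps}, that is,
  the maximal subintervals of cells that avoid $E$, are closed and have width
  $w$ and depth $d-1$.
\item If a cell contains a step on a stack $j$ other than its owner, then every
  edge of $I$ on stack $j$ whose span meets the cell lies inside the cell.
\item The \emph{cell graph} has tree-width and maximum degree at most $w$. In
  this simple graph, two cells are adjacent if they are consecutive or are joined
  by an edge of $I$.
\end{compactenum}
\end{definition}

Both parameters are upper bounds: one cell with $E=\emptyset$ shows that depth
$d$ implies depth $d+1$. Every run of a single stack has width $0$ and depth $1$,
using one cell. A first-order run, using only $\op{push}$ and $\op{pop}_1$, can
be cut into one-step cells. The cell graph is then the graph of~\cite{MP11} and
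has degree at most $3$. So a first-order run of tree-width at most $w$, where
$w\ge3$, has width $w$ and depth $1$.

\begin{theorem}[Reachability for Bounded Width and Depth]\label{thm:main}
Fix $n\ge2$ and $d\ge1$, and consider only runs of width $w$ and depth $d$.
\begin{compactenum}
\item Control state reachability for an $n$-MCPDS $\C$ is decidable in time
  $\tow{d(n-1)}{\ell}$, where $\ell$ is polynomial in $w$ and the size of $\C$.
\item It is $d(n-1)$-EXPTIME-hard for every fixed $w$, even with two stacks and
  no collapse.
\item The solution to the global problem is effectively regular.
\end{compactenum}
\end{theorem}

Part~2 follows from Lemma~\ref{lem:ordered} and Theorem~\ref{thm:lower} below.
We now describe the algorithms for the other two parts, and prove the supporting
lemmas in Appendices~\ref{app:sound}--\ref{app:global}.

The bound on the degree cannot be dropped. Let a system write a word on stack~1.
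Then let it twice do the following: perform $\op{copy}_2$, pop the word while
running a pushdown automaton on stack~2, empty stack~2, and perform $\op{pop}_2$.
Take the initial writing as one cell and each later step as its own cell. Without
the first cell the graph is outerplanar, so its tree-width is at most $3$. Yet
the system tests two context-free languages for a common word.

\subsection{Control State Reachability}

We use induction on $d$. At depth $0$ no operation can fail, so the problem is
reachability in a finite graph. Let $d\ge1$.

\subparagraph*{Plans}

A \emph{plan} is a finite sequence of cells with a graph $G$ on them in which
consecutive cells are adjacent. We write $c^+$ for the successor of $c$, and
$N(c)$ for the set consisting of $c$ and its neighbours. Each cell $c$ carries an
owner $o(c)$, a set of stacks $S(c)\ni o(c)$, and states $\op{in}(c)$ and
$\op{out}(c)$. We require $\op{out}(c)=\op{in}(c^+)$, and that the plan begins in
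$\qin$ and ends in $\qout$. A \emph{$c$-gap} is a closed, possibly empty, sequence
of rules that has width $w$ and depth $d-1$ and uses only stacks in $S(c)$.

A plan separates the stacks. For each stack $i$ we define a single-stack system
$\A_i$ with configurations $(c,q,x_0,\dots,x_n)$, in which each record is
\emph{stamped} with the cell where it was created.
\begin{compactitem}
\item If $o(c)=i$, a move first executes a $c$-gap from $q$ to some $q'$, keeping
  only its effect on stack $i$. It then either applies a consuming rule of $R_i$
  from $q'$ that opens a record stamped in $N(c)$, or, if $q'=\op{out}(c)$,
  leaves $c$.
\item If $o(c)\ne i$, the only move is from $q=\op{in}(c)$ and leaves $c$. It
  empties all registers if $i\in S(c)$, and preserves them otherwise.
\end{compactitem}
Leaving $c$ leads to cell $c^+$ and state $\op{in}(c^+)$. A configuration
\emph{succeeds} if it has a run that leaves the last cell.

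\begin{lemma}[Simulation by Plans]\label{lem:plan}
Suppose $G$ has tree-width and degree at most $w$, and every $\A_i$ succeeds from
the first cell in state $\qin$ with empty registers. Then $\C$ has a run of width
$w$ and depth $d$ from $\qin$ to $\qout$.
\end{lemma}

\subparagraph*{Saturation over a Plan}

Fix a stack $i$. The following notions are defined for $k=n$ down to $1$. A
\emph{type} of order $k$ is a tuple $(c,\rho,D_{k+1},\dots,D_n)$, where $c$ is a
cell, $\rho\in R_i$ is a consuming rule of order $k$, and $D_l$ is a demand of
order $l$. A \emph{demand} of order $k$ is a set of types of order $k$, with at
most one element if $k=n$. A \emph{clause} is a tuple $(c,q,\vec D)$ with
$\vec D=(D_0,\dots,D_n)$, where $D_l$ is a demand of order $l$ for $l\ge1$, and
$D_0$ is a demand of any order.

A record $a(y_0,\dots,y_k)$ \emph{has} the order-$k$ type
$(c,\rho,D_{k+1},\dots,D_n)$ if it is stamped in $N(c)$, the rule $\rho$ has
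label $a$, and the configuration
\[
  (c,\ \text{target state of }\rho,\ y_0,\dots,y_k,\ z_{k+1},\dots,z_n)
\]
succeeds whenever each $z_l$ has all types in $D_l$. The empty content has no
type. A clause $(c,q,\vec D)$ is \emph{true} if $(c,q,\vec z)$ succeeds whenever
each $z_l$ has all types in $D_l$.

Let $\Delta$ be a set of clauses. Along a $c$-gap we give each register of stack
$i$ a \emph{value}, which is a set of types. A new record of order $k$ with label
$a$, whose fields have values $H_0,\dots,H_k$, receives all types
$(c',\rho,D_{k+1},\dots,D_n)$ such that $c'\in N(c)$, the rule $\rho$ has order
$k$ and label $a$, and
\[
 (c',\ \text{target state of }\rho,\ D_0,\dots,D_n)\in\Delta
 \quad\text{for some } D_0\subseteq H_0,\ \dots,\ D_k\subseteq H_k .
\]
The gap \emph{takes $\vec D$ to $\vec H$} if, when the initial contents of the
registers have values $\vec D$, their final contents have values $\vec H$. An
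\emph{exit demand} of $c$ is a tuple $\vec D'$ with
$(c^+,\op{in}(c^+),\vec D')\in\Delta$. If $c$ is last, its only exit demand is
$\vec\emptyset$.

\begin{definition}[The Saturation Rules]\label{def:sat}
The clause $(c,q,\vec D)$ \emph{follows} from $\Delta$ in these cases.
\begin{compactdesc}
\item[Open.] We have $o(c)=i$, and some $c$-gap from $q$ to a state $q'$ takes
  $\vec D$ to $\vec H$. Moreover, there are a rule $\rho$ from $q'$ that opens
  register $x_j$ and a type $(c,\rho,D'_{k+1},\dots,D'_n)\in H_j$ with
  $D'_l\subseteq H_l$ for all $l>k$.
\item[Exit.] We have $o(c)=i$, some $c$-gap from $q$ to $\op{out}(c)$ takes
  $\vec D$ to $\vec H$, and $c$ has an exit demand $\vec D'$ with
  $D'_l\subseteq H_l$ for all $l$.
\item[Skip.] We have $o(c)\neq i$ and $q=\op{in}(c)$. Either $i\notin S(c)$ and
  $\vec D$ is an exit demand of $c$, or $i\in S(c)$ and $\vec\emptyset$ is one.
\end{compactdesc}
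A clause is \emph{derivable from $\Delta$ within} a set $B$ of cells if it can be
obtained by iterating these rules, using only types and clauses that mention no
cell outside $B$.
\end{definition}

The rules are monotone in $\Delta$.

\begin{lemma}[Soundness of Saturation]\label{lem:sound}
A clause derivable from true clauses is true.
\end{lemma}

\subparagraph*{Locality}

There are infinitely many plans, so we cannot saturate each of them. Passing a
whole saturated set from one part of a plan to the next, as the layered automata
of~\cite{H13} do, costs an exponential. We shall instead guess a few clauses per
cell, and show that each can be derived from its neighbourhood.

Take a run from empty registers and fix a stack. For $1\le k\le n+1$, make the
times into a tree $T_k$ with root $0$ and parent function
\[
 \op{par}_k(\tau)=
 \begin{cases}
  \op{src}(\tau)-1 & \text{if step $\tau$ opens a record of order at least $k$ on this stack,}\\
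  \tau-1 & \text{otherwise.}
 \end{cases}
\]
The tree $T_1$ is a variant of the stack tree of~\cite{LMP07}. A
\emph{$T_k$-path} consists of all times on the tree path between a time and one
of its ancestors. Put $r=n+3$.

\begin{lemma}[Long Paths Meet]\label{lem:meet}
Let $k\le n$. If two $T_k$-paths both meet each of $r$ pairwise disjoint intervals
of time, then they intersect.
\end{lemma}

Thus only one line of dependencies can travel far along a given route through the
cell graph, and one guessed clause suffices to cut it.

\begin{definition}[Certificates]
A \emph{certificate} consists of a plan of degree at most $w$, a finite linearly
ordered set of \emph{claims}, and a tree. Each claim is a stack together with a
clause for that stack. Each node of the tree has a \emph{bag} of cells and claims,
and a \emph{core} of at most $w+1$ cells of that bag. We require the following.
\begin{compactenum}
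\item The cores form a tree decomposition of $G$. The bags containing a given cell
  or claim form a non-empty connected set.
\item A bag containing a claim contains all cells that the claim mentions.
\item Each claim lies in some bag within whose cells it is derivable from the
  later claims of that bag on the same stack.
\item For each stack, $(c_1,\qin,\vec\emptyset)$ is a claim, where $c_1$ is the
  first cell.
\end{compactenum}
\end{definition}

If a certificate exists, then all its claims are true, by Lemma~\ref{lem:sound}
and downward induction on their order. Lemma~\ref{lem:plan} then gives a run of
width $w$ and depth $d$. Conversely, we have the following.

\begin{lemma}[Completeness of Certificates]\label{lem:complete}
There is a computable bound $W$, polynomial in $m$ and $w$, such that every run of
width $w$ and depth $d$ from $\qin$ to $\qout$ yields a certificate whose bags
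have size at most $W$.
\end{lemma}

\begin{lemma}[Finding a Certificate]\label{lem:find}
The existence of such a certificate is decidable in time $\tow{n-1}{\ell}$, given
an oracle for reachability at width $w$ and depth $d-1$. Here $\ell$ is polynomial
in $w$ and the size of $\C$. The oracle is called only on decorations of
subsystems of $\C$, of size at most $\tow{n-1}{\ell}$.
\end{lemma}

Depth $0$ takes polynomial time, and each further level adds $n-1$ exponentials.
This proves part~1 of Theorem~\ref{thm:main}.

\subsection{Global Reachability}

A run from arbitrary register contents $v_1,\dots,v_m$ need not be closed. We
therefore prefix it with $m$ \emph{load} steps, the $i$th of which acts on stack
$i$ and creates every record in $v_i$. The width and depth of the run are defined
to be those of the prefixed run. In Appendix~\ref{app:global} we show that the
algorithm above extends to such runs, and that it inspects the $v_i$ only through
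finitely many regular properties. This gives part~3 of Theorem~\ref{thm:main}.

\section{Ordered and Phase-Bounded CPDS}\label{sec:ordered}

A run is \emph{ordered} if each consuming step on a stack $i$ happens when all
stacks $j<i$ are empty. It has \emph{$\zeta$ phases} if it can be cut into $\zeta$
intervals, each of which consumes from at most one stack.

\begin{theorem}[Complexity of Ordered and Phase-Bounded Reachability]
Fix $n\ge2$. Control state reachability is $m(n-1)$-EXPTIME-complete for ordered
$n$-MCPDSs with a fixed number $m\ge1$ of stacks. It is
$\zeta(n-1)$-EXPTIME-complete for a fixed number $\zeta\ge1$ of phases and a fixed
number $m\ge2$ of stacks. Hardness holds without collapse.
\end{theorem}

The lower bounds are Theorem~\ref{thm:lower}. They show that both problems are
non-elementary already at order $2$ when $m$, respectively $\zeta$, is part of the
input. The upper bounds and the regularity of the global solutions are due to
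Hague~\cite{H13}. They also follow from Theorem~\ref{thm:main}, by the next lemma.
Indeed, phases can be counted in the control state, and the emptiness of each
register can be tracked by a decoration. So we may assume that every run of the
system obeys the restriction.

\begin{lemma}[Depth of Ordered and Phase-Bounded Runs]\label{lem:ordered}
An ordered run on $m$ stacks has width $0$ and depth $m$. A run with $\zeta$ phases
has width $0$ and depth $\zeta$.
\end{lemma}
\begin{proof}
We always use a single cell, so conditions 2 and 3 of Definition~\ref{def:width}
are trivial. Note also that a prefix of a closed interval is closed.

Take a closed interval of an ordered run that consumes only from stacks $1,\dots,j$.
We show by induction that it has depth $j$. Let $E$ be its consuming steps on stack
$j$. All gaps consume only from stacks below $j$. The first gap is a prefix, and each
other gap starts with those stacks empty. Hence all gaps are closed, and induction
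applies.

For phases, let $E$ be the consuming steps of the last phase. The first gap is a
prefix with $\zeta-1$ phases, and the other gaps have no consuming steps.
\end{proof}

\section{Scope-Bounded CPDS}\label{sec:scope}

A \emph{context} is a maximal interval of steps on one stack. Following the relaxed
definition of La Torre and Napoli~\cite{LN12}, we call a run
\emph{$\zeta$-scope-bounded} if the span of each edge meets at most $\zeta$ contexts
of its own stack. Any number of contexts of other stacks may lie in between. The
definition in~\cite{H13} instead counts rounds of a round-robin schedule. We treat
it in Appendix~\ref{app:scope}.

At first order, the steps on each stack split into independent blocks of at most
$\zeta$ contexts. This fails at order $2$. Suppose each context pushes a character,
performs $\op{copy}_2$, pops two characters and performs $\op{pop}_2$. Then every
edge is short, but the edges overlap throughout the run.

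\begin{theorem}[Complexity of Scope-Bounded Reachability]
Fix $n\ge2$. Control state reachability for $\zeta$-scope-bounded $n$-MCPDSs is
$(n-1)$-EXPTIME-complete, when the number of stacks and $\zeta$ (in unary) are part
of the input. The solution to the global problem is effectively regular. The same
holds for the round-based definition.
\end{theorem}
\begin{proof}
Hardness holds for one stack (\cite{E91}, or Theorem~\ref{thm:lower} with $d=1$).

We first enforce the restriction. The \emph{age} of a record is the number of
contexts of its stack begun since its creation, capped at $\zeta$. The control state
remembers the last stack used and the age of each register, and increments the ages
of a stack when it begins a context. The label of a new record stores the current
ages of its fields. A record may be opened only at an age $\alpha<\zeta$, and its
fields then receive their stored ages plus $\alpha$, capped at $\zeta$. The runs of
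the resulting system are exactly the $\zeta$-scope-bounded ones.

Given such a run, take its contexts as cells and let $E$ contain all consuming steps.
The cell graph has degree at most $2\zeta$. For each context $c$, form the bag
containing the last $\zeta$ contexts of each stack up to and including $c$. These bags
form a path decomposition. So the run has width $2m\zeta$ and depth $1$.
Theorem~\ref{thm:main} now gives regularity, and gives the time bound for fixed $m$.

When $m$ varies, $Q$ is exponential because it holds a top character and ages for
every stack. We therefore search only for plans with $S(c)=\{o(c)\}$, which suffice
because our cells are contexts. Inside such a cell, the data of the other stacks do
not change. Thus, given $\op{in}(c)$ and $o(c)$, only polynomially many states and
rules can occur in $c$, and we restrict types and clauses to these. The bound on the
number of clauses over a bag in Appendix~\ref{app:find} is then unchanged. The labels
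of cells range over a set of exponential size, which is within the bound as $n\ge2$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}[Hardness]\label{thm:lower}
Fix $n\ge2$, $d\ge1$ and a language $L$ in $d(n-1)$-EXPTIME. From a word $z$ one can
compute in polynomial time an $n$-MCPDS with $d$ stacks and no collapse such that
\begin{compactenum}
\item if $z\in L$, the target state is reached by an ordered run with $d$ phases, and
\item if $z\notin L$, the target state is not reached by any run.
\end{compactenum}
The same holds with two stacks if the word ``ordered'' is omitted.
\end{theorem}

The idea is that a phase can pretend to have a very large work tape. It guesses the
successive tape contents and pushes them onto another stack. The next phase checks
these guesses, and an order-$n$ stack lets it do so with a tape that is $n-1$
exponentials shorter. The checker may in turn only pretend to have its tape, and so
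on. After $d$ phases the tape is short enough to fit in the control state. The proof
is in Appendix~\ref{app:lower}.

\section{Conclusion}

Bounded width and depth give one decidability result for ordered, phase-bounded and
scope-bounded CPDSs and for first-order runs of bounded tree-width. The resulting
algorithm is optimal for the general problem and for each of the three restrictions,
at every order $n\ge2$. We have not estimated the size of the automata in the global
solution, and we have considered only finite runs. It would be interesting to extend
certificates to liveness properties.

\appendix

\section{Proofs for Saturation over a Plan}\label{app:sound}

\subsection{Simulation by Plans}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
Choose a successful run of each $\A_i$. Fill each cell $c$ with the gaps and consuming
rules used in $c$ by $\A_{o(c)}$. Let $E$ consist of the steps that apply these
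consuming rules. The states match at the boundaries of cells, and gaps can always be
executed because they are closed. It remains to check the steps of $E$.

Fix a stack $i$, and call $c$ a \emph{barrier} if $o(c)\ne i$ and $i\in S(c)$. Outside
barriers, the assembled run and $\A_i$ apply the same operations to stack $i$. Inside a
barrier, the assembled run acts on stack $i$ only within gaps. By induction on time,
outside barriers the registers of $\A_i$ are those of the assembled run, with
$\varepsilon$ in place of each record created before the end of the latest barrier.
Since $\A_i$ never opens $\varepsilon$, every step of $E$ on stack $i$ can be executed,
and opens the same record as in $\A_i$.

In particular, the span of its edge meets no barrier. All other edges lie inside gaps,
so condition~2 of Definition~\ref{def:width} holds. Condition~1 holds by construction.
The test on stamps makes the cell graph a subgraph of $G$, which gives condition~3.
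\end{proof}

\subsection{Soundness of Saturation}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Let all clauses of $\Delta$ be true, and let $(c,q,\vec D)$ follow from $\Delta$. Take
contents $\vec z$ such that each $z_l$ has all types in $D_l$. We show that
$(c,q,\vec z)$ succeeds. For Skip this is immediate.

Otherwise, execute the witnessing gap from $\vec z$. We claim that each register content
has all types in its value. This holds for the $z_l$. Suppose it holds for the fields of
a new record $y=a(y_0,\dots,y_k)$, and that $y$ receives $(c',\rho,D'_{k+1},\dots,D'_n)$
because of a clause $(c',q',\vec D')\in\Delta$. Then $y$ is stamped $c\in N(c')$, and each
$y_l$ has all types in $D'_l$. The truth of that clause now says that $y$ has the type.
This proves the claim.

For Exit, the move that leaves $c$ either leaves the last cell or reaches a configuration
that succeeds by a true clause. For Open, register $x_j$ has the type
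$(c,\rho,D'_{k+1},\dots,D'_n)$, so $\rho$ may open it. For $l>k$, register $x_l$ is
unchanged by $\rho$ and has all types in $D'_l$. Hence the resulting configuration succeeds.
\end{proof}

\section{Proofs for Locality and Completeness}\label{app:local}

\subsection{The Ancestor Relations}

Fix a stack, and write $x_l(\tau)$ for its register $x_l$ at time $\tau$. Write
$\sigma\preceq_k\tau$ if $\sigma$ equals $\tau$ or is an ancestor of $\tau$ in $T_k$. Note
that $\preceq_{n+1}$ is the usual order. The definitions of the operations give the
following.
\begin{compactitem}
\item[(T1)] For $l\ge1$, we have $x_l(\tau)=x_l(\op{par}_l(\tau))$ unless step $\tau$
  creates a record of order $l$ on this stack.
\item[(T2)] We have $x_0(\tau)=x_0(\op{par}_1(\tau))$ unless step $\tau$ is some
  $\op{push}^l$ on this stack, in which case $x_0(\tau)=x_l(\tau-1)$.
\end{compactitem}

\begin{lemma}\label{lem:anc}
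The following hold for all times $\tau$ and all $1\le k\le n$.
\begin{compactenum}[(a)]
\item If $\tau>0$, then $\op{par}_k(\tau)\preceq_k\op{par}_{k+1}(\tau)$.
\item If $\sigma\preceq_k\tau$, then $\sigma\preceq_{k+1}\tau$.
\item If a register at time $\tau$ holds a record of order $k$ created by step $s$, then
  $s\preceq_k\tau$.
\item If $\sigma\preceq_k\tau$, $\tau'\preceq_{k+1}\tau$ and $\sigma\le\tau'$, then
  $\sigma\preceq_k\tau'$.
\end{compactenum}
\end{lemma}
\begin{proof}
We use simultaneous induction on $\tau$. The case $\tau=0$ is trivial.

(a) The two parents are equal unless step $\tau$ opens a record of order exactly $k$. If
that record was created by step $s$, then (c) at $\tau-1$ gives
$\op{par}_k(\tau)=s-1\preceq_k s\preceq_k\tau-1=\op{par}_{k+1}(\tau)$.

(b) If $\sigma\ne\tau$, then (a) gives $\sigma\preceq_k\op{par}_{k+1}(\tau)$. Now apply (b)
at $\op{par}_{k+1}(\tau)$.

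(c) For register $x_k$, use (T1) and induction. For $x_0$, use (T2) and induction. In the
push case we have $\tau-1=\op{par}_k(\tau)$. Otherwise $\op{par}_1(\tau)\preceq_k\tau$ by (b).

(d) Assume $\tau'\ne\tau$. Then $\sigma\neq\tau$, so (a) gives
$\sigma\preceq_k\op{par}_{k+1}(\tau)$. Also $\tau'\preceq_{k+1}\op{par}_{k+1}(\tau)$. Now apply
(d) at $\op{par}_{k+1}(\tau)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:meet}]
Call the paths $P_0$ and $P_1$. Choose times $\tau_0<\dots<\tau_{n+2}$, one from each
interval, with $\tau_j\in P_{j\bmod 2}$. Then $\tau_j\preceq_k\tau_{j+2}$ for all $j\le n$.
We show, for $l=n+1$ down to $k$, that
\[
  \tau_j\preceq_l\tau_{j+1}\qquad\text{for all }1\le j\le l .
\]
This is clear for $l=n+1$. Assume it for $l+1$ and let $j\le l$. We have
$\tau_j\preceq_l\tau_{j+2}$ by Lemma~\ref{lem:anc}(b), and
$\tau_{j+1}\preceq_{l+1}\tau_{j+2}$ by assumption. Lemma~\ref{lem:anc}(d) gives
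$\tau_j\preceq_l\tau_{j+1}$.

In particular $\tau_1\preceq_k\tau_2$. As $\tau_0\preceq_k\tau_2$ and $\tau_0<\tau_1$, the time
$\tau_1$ lies on the tree path between $\tau_0$ and $\tau_2$. Hence $\tau_1\in P_0\cap P_1$.
\end{proof}

\subsection{Visible Cells}

For the rest of this appendix, fix a run from $\qin$ to $\qout$, with cells and a set $E$ as in
Definition~\ref{def:width}. It determines a plan, in which $G$ is the cell graph and $S(c)$
consists of the owner of $c$ and the stacks used in $c$.

Insert an idle step, belonging to no gap, at the start of each cell. Assign each time $\tau\ge1$ to
the cell of step $\tau$. The time just before a real step then lies in the cell of that step.
Consequently, \emph{consecutive times on a $T_k$-path lie in equal or adjacent cells}.

Let $X(c)$ consist of $c$ and of each cell that created a record held in a register of some stack
at a time in $c$. We extend maps such as $X$ and $N$ to sets of cells by taking unions. Call such a
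map $F$ \emph{connected} if, for each cell $e$, the set $\{c\mid e\in F(c)\}$ contains $e$ and is
connected in $G$.

Clearly $N$ is connected. If $F$ and $F'$ are connected, then so is their composition. Indeed,
$\{c\mid f\in F'(F(c))\}$ is the union of the connected sets $\{c\mid e\in F(c)\}\ni e$, with $e$
ranging over a connected set.

\begin{lemma}\label{lem:visible}
The map $X$ is connected, and $|X(c)|$ is bounded by a polynomial in $m$ and $w$.
\end{lemma}
\begin{proof}
Using (T1) and (T2), follow a record backwards from a register to the step that created it. The
record is in a register at each time visited, and consecutive times lie in equal or adjacent cells.
So $X$ is connected.

For the bound, fix a stack and some $l\ge1$, and put $b=2(w+1)^r$. For each time $\tau$ in $c$ with
$x_l(\tau)\ne\varepsilon$, consider the $T_l$-path from $\tau$ up to the nearest step that creates a
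record of order $l$ on this stack. By (T1), this step created $x_l(\tau)$.

The paths that meet fewer than $r$ cells end within distance $r$ of $c$, and so in at most $(w+1)^r$
cells. Group the other paths by the first $r$ cells that they meet. There are at most $(w+1)^r$ groups.
Two paths in one group intersect by Lemma~\ref{lem:meet}, and so end at the same step. Hence $x_l$
contributes at most $b$ cells to $X(c)$.

The same argument in $T_1$, using (T2), shows that the push steps that set $x_0(\tau)$, for $\tau$ in
$c$, lie in at most $b$ cells. Each such step copies some $x_l$ with $l\ge1$ from a time in its own cell.
So $x_0$ contributes at most $nb^2$ cells. In total, $|X(c)|\le 1+m(nb+nb^2)$.
\end{proof}

\subsection{The Clauses of a Run}

Fix a stack $i$, and let $E_i$ be the set of steps of $E$ on stack $i$. A \emph{checkpoint} is the time of
an idle step or of a step of $E_i$. In a cell owned by $i$, each checkpoint $u$ is followed by a possibly
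empty gap. The \emph{children} of $u$ are the steps of $E_i$ whose source lies in this gap. By condition~2
of Definition~\ref{def:width}, the source of each step of $E_i$ lies in a cell owned by $i$. So the
checkpoints form a forest whose roots are the idle steps.

Working backwards in time, we define demands and types as follows. For a checkpoint $u$, let $D_l(u)$ be
the set of types of those steps of $E_i$ after $u$ that open the record $x_l(u)$. If a step $t\in E_i$ lies
in cell $c$ and applies a rule $\rho$ of order $k$, its type is $(c,\rho,D_{k+1}(t),\dots,D_n(t))$. The sets
$D_l(u)$ are demands because a record of order $n$ is opened at most once. Let $\gamma(u)=(c,q,\vec D(u))$,
where $c$ and $q$ are the cell and the state at time $u$.

A type in $D_l(u)$ belongs to a step in a cell of $N(X(c))$. Types are nested at most $n$ deep, because their
orders increase. Hence $\gamma(u)$ mentions only cells of $(NX)^n(c)$.

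\begin{lemma}\label{lem:step}
Let $u$ be a checkpoint in cell $c$. Suppose $\Delta$ contains $\gamma(t)$ for each child $t$ of $u$ and, if
$c^+$ exists, the clause of its idle step. Then $\gamma(u)$ follows from $\Delta$, using only cells mentioned
in these clauses and in $\gamma(u)$.
\end{lemma}
\begin{proof}
Suppose $o(c)\ne i$. If $i\notin S(c)$, the demands at the two ends of $c$ are equal. If $i\in S(c)$, the
demands at the end of $c$ are empty, by condition~2 of Definition~\ref{def:width}. In both cases Skip applies.

Suppose $o(c)=i$, and let the gap after $u$ take $\vec D(u)$ to $\vec H$. We claim the following for each
record $y$ that occupies a register at time $u$ or is created in the gap: \emph{if $t\in E_i$ comes after $u$
and opens $y$, then the type of $t$ is in the value of $y$.}

In the first case this is the definition of $\vec D(u)$. In the second case, let $y=a(y_0,\dots,y_k)$ and assume
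the claim for its fields. The step $t$ is a child of $u$, so $\gamma(t)\in\Delta$ and $t$ lies in a cell of $N(c)$.
For $l\le k$ we have $x_l(t)=y_l$, so $D_l(t)$ is contained in the value of $y_l$. Thus $y$ receives the type of $t$.
This proves the claim.

Suppose the gap is followed in $c$ by a step $t\in E_i$, of order $k$, that opens $x_j$. By the claim, the type of $t$
is in $H_j$. The step preserves $x_l$ for $l>k$, so the claim also gives $D_l(t)\subseteq H_l$ for these $l$. Hence Open
applies. If instead the gap ends $c$, the claim shows that the demands at the end of $c$ are contained in $\vec H$, and
Exit applies.
\end{proof}

\subsection{Completeness of Certificates}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
We first \emph{mark} some checkpoints for each stack. Let $t$ be a child of $u$. Since gaps are closed, the chain of
$T_1$-ancestors of $t$ enters the gap after $u$ at $\op{src}(t)-1$ and stays there until it reaches $u$. So each downward
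path in the forest of checkpoints extends to a $T_1$-path that meets the same cells. If two such extensions intersect, then
they share a checkpoint.

Take a path $c_1,\dots,c_r$ of $G$ that increases in time, and consider the downward forest paths that meet exactly these
cells. By Lemma~\ref{lem:meet} they intersect pairwise. Subtrees of a forest have the Helly property, so these paths, if
there are any, have a common checkpoint. Mark one such checkpoint. Do this for each $c_1,\dots,c_r$, and also mark all idle
steps. Each cell then has at most $1+r(w+1)^r$ marks per stack. Moreover, a downward path without marks meets fewer than $r$
cells.

The claims are the clauses $\gamma(u)$ of the marked checkpoints, one claim for each stack and mark, ordered by time. The
first idle step supplies the claims $(c_1,\qin,\vec\emptyset)$ for the first cell. Take a tree decomposition of $G$ of width
at most $w$, and use its bags as cores. The bag with core $K$ contains the claims of the checkpoints in $N^r(K)$, and the cells
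of $(NX)^n(N^r(K))$.

By Lemma~\ref{lem:visible}, these bags have size polynomial in $m$ and $w$. Each contains the cells mentioned by its claims. The
maps $N^r$ and $(NX)^nN^r$ are connected, and the cores that meet a connected subgraph of $G$ form a subtree. So each cell and each
claim lies in a connected set of bags.

It remains to derive the claim of a marked checkpoint $u$. Choose a core containing its cell $c$. Let $U$ consist of $u$ and the
descendants reached from $u$ through unmarked checkpoints only. Each member of $U$ lies in a cell of $N^{r-1}(c)$. Its children and
the idle step of the next cell therefore lie in $N^r(c)$. Each of these is either in $U$, or is marked and later than $u$, in which
case its claim is in the chosen bag. Now apply Lemma~\ref{lem:step} to the members of $U$, from the latest to the earliest. This derives
$\gamma(u)$ within the bag from later claims of the bag.
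\end{proof}

\section{Complexity}\label{app:find}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
Below, $\ell$ denotes various polynomials in $w$ and the size of $\C$.

Consider one bag. Over its cells there are at most $\ell$ types of order $n$. There are also at most $\ell$ demands of order $n$, since
these have at most one element. Hence there are at most $\ell$ types of order $n-1$. Each lower order adds one exponential, so there are at
most $\tow{n-2}{\ell}$ types in all. The numbers of values and of clauses are thus at most $\tow{n-1}{\ell}$.

To apply a saturation rule, we must decide whether some $c$-gap from $q$ to $q'$ takes $\vec D$ to $\vec H$. Restrict $\C$ to the stacks in
$S(c)$, and decorate stack $i$ with the values determined by the current set $\Delta$. The question is then whether $(q',\vec H)$ is reachable
from $(q,\vec D)$ by a run of width $w$ and depth $d-1$. Since gaps are closed, we may start with empty registers. This is one oracle call, on a
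system of size at most $\tow{n-1}{\ell}$. So derivability within a bag is decided by saturation in time $\tow{n-1}{\ell}$.

We may assume that the tree of a certificate is binary. A bottom-up tree automaton can then guess the certificate bag by bag. Its state lists the
at most $W$ elements of the current bag, together with
\begin{compactitem}
\item the labels of the cells, and which cells are first, last or in the core,
\item the edges and the successor pairs among these cells,
\item the clauses of the claims, and linear orders on the cells and on the claims.
\end{compactitem}
A transition specifies which elements of each child's bag persist, and checks that these data agree on them. Linear orders that agree in this way
along a tree have a common linear extension. We require successor pairs to be edges, to have matching states, and to increase in the order.

Polynomially many further flags and counters summarise the subtree below. With them the automaton checks the following before the element or edge
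concerned disappears. Each cell has occurred in a non-empty connected set of cores and has at most $w$ neighbours. It has exactly one predecessor unless
it is first, and exactly one successor unless it is last. Each edge has occurred in a core. Each claim has been derived in some bag. At the root, the
automaton also checks that exactly one cell was first and that the $m$ initial claims have occurred. These conditions force the cells to form a single
sequence, so the automaton accepts some tree exactly when a certificate exists.

As $n\ge2$, the automaton has at most $\tow{n-1}{\ell}$ states and transitions. Its emptiness is decidable in time polynomial in these numbers.
\end{proof}

\section{Proofs for Global Reachability}\label{app:global}

Treat the contents $v_1,\dots,v_m$ as parameters. We allow \emph{load rules} $(q,L,f,q')$ on stack $i$. Here $L$ is a regular set of register contents, and
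$f$ is a relabelling computed by a deterministic bottom-up tree automaton. The rule applies if $v_i\in L$, and sets the registers to $f(v_i)$. Every node of
$f(v_i)$ counts as a distinct record created by this step. The control states ensure that a stack is loaded at most once, and before any other step on it. The
global problem for a start state is the control state problem for a system that begins with $m$ loads, with trivial $L$ and $f$.

These systems are closed under decoration. The values of the records of $f(v_i)$ are computed bottom-up, so a load rule is replaced by one load rule for each
possible tuple of register values, with a regular guard and a refined relabelling. The ages of \S\ref{sec:scope} are simply set to $0$ by a load.

The proofs of Lemmas~\ref{lem:plan}, \ref{lem:sound} and~\ref{lem:step} apply as they stand, with induction on terms covering the loaded records. A record of order
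$n$ is still opened at most once. For the remaining lemmas, suppose the stack is loaded by step $\lambda$. If step $\tau$ opens a loaded record of order at least
$k$, we put $\op{par}_k(\tau)=\lambda$. Three observations are needed.
\begin{compactenum}
\item We have $\lambda\preceq_k\tau$ for all $\tau\ge\lambda$. This gives Lemma~\ref{lem:anc}(a) and (c) for loaded records.
\item The fields of a loaded record are loaded or empty. So (T1) and (T2) remain valid whenever the register in question holds a record that was not loaded. Thus
  Lemmas~\ref{lem:anc} and~\ref{lem:meet} hold, as does the counting in Lemma~\ref{lem:visible} for such records.
\item The loaded records of a stack add at most one cell to $X(c)$, namely the cell of $\lambda$. Following such a record backwards, we reach either $\lambda$ or the
  opening of a loaded record. The latter lies in a cell equal or adjacent to that of $\lambda$. So $X$ is still connected.
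\end{compactenum}
Hence Lemma~\ref{lem:complete} holds, and the recursive algorithm is correct for every choice of $v_1,\dots,v_m$.

The algorithm inspects the parameters only at depth $0$, where it asks whether $v_i\in L$ for regular sets $L$ that it has constructed. It terminates whatever the
answers are. Running it with all possible answers therefore gives a finite decision tree. Each accepting leaf is reached by the tuples in some product
$L_1\times\dots\times L_m$, where $L_i$ is a computable Boolean combination of the sets queried for stack $i$. The union over all start states and accepting leaves is
the required regular set.

\section{The Round-Based Scope Bound}\label{app:scope}

In~\cite{H13} a run is divided into rounds, and each round gives one turn to every stack in order. We may assume $m\ge2$. Let the control state follow the schedule, and
begin each turn with a $\op{noop}$ on its stack. Then the contexts are the turns. Load steps, if present, form round $0$.

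The definition attaches a pop-round to each element of a stack and a collapse-round to each character. A consuming step is allowed if the relevant round is at most $\zeta$
rounds old. In our notation a round is attached to each register, and is saved and restored with it. This is the round in which the register's record was created, with one
exception. For $k<n$, the operation $\op{collapse}_k$ also resets the round of $x_{k+1}$ to the round it had when the annotation was made (round $0$ for a loaded annotation).

This reset never makes the recorded round later than the true one. Suppose the annotation was made by step $s$ and is used by step $t$. Then $s\preceq_1t-1$ by (T2), and so
$s\preceq_{k+1}t-1$ by Lemma~\ref{lem:anc}(b). By (T1), the record $x_{k+1}(t-1)$ is then no older than $x_{k+1}(s)$.

Consequently each edge meets at most $\zeta+1$ contexts of its stack. The exact rule of~\cite{H13} is enforced as in \S\ref{sec:scope}, with ages capped at $\zeta+1$ and with
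one extra age kept alongside $x_0$ for the reset. The rest of the proof is unchanged.

\section{Proofs for the Lower Bounds}\label{app:lower}

\subsection{Machines and Logs}

Fix a constant $\kappa\ge1$. For an input $z$, put $e_0=\lceil\kappa\log_2(|z|+2)\rceil$ and $e_{j+1}=2^{e_j}$. A \emph{machine of level $j$ and order $k$} has a finite control,
a two-way read-only input, a work tape of $e_j$ cells with marked ends, and one order-$k$ stack without collapse. Order $0$ means that there is no stack. By enlarging the tape
alphabet, such a machine can store a constant number of counters up to $e_{j+1}$.

Machines may be alternating, in which case they accept by finite computation trees. We assume that a universal state has exactly two transitions, which change only the state.

Let $M$ have level $j+1$. A \emph{log} for $M$ is a word $\triangleright\,u_0\,\delta_1\,u_1\cdots\delta_p\,u_p$. Each $\delta_t$ is a transition of $M$, and each $u_t$ is a word over
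tape symbols, possibly marked by the head. The log is \emph{correct} if $u_0$ is the initial work tape and each $\delta_t$, as far as the work tape is concerned, applies to $u_{t-1}$
and yields $u_t$.

An alternating machine of level $j$ can check a log while reading it once, backwards. In one branch it checks $u_0$, and checks that all $u_t$ have length $e_{j+1}$. In the others it
universally chooses a position $h\le e_{j+1}$. It then checks, for all $t$, that $\delta_t$ and the symbols of $u_{t-1}$ at $h-1$, $h$ and $h+1$ agree with the symbol of $u_t$ at $h$.
This includes checking the symbol read by $\delta_t$ when the head is at $h$.

To \emph{simulate $M$ by logging} is to maintain its state, input head and stack directly, while guessing a log in place of its work tape. Whenever the log is correct, the simulated steps
are a real computation of $M$.

\subsection{Trading Tape for Order}

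The next lemma is essentially due to Engelfriet~\cite{E91}. We include the proof because we need it for arbitrary initial stacks.

\begin{lemma}\label{lem:trade}
Let $M$ be an alternating machine of order $k$.
\begin{compactenum}
\item If $M$ has level $j+1$, it is simulated by an alternating machine of order $k+1$ and level $j$.
\item If $M$ has level $j$ and $k\ge1$, it is simulated by a non-deterministic machine of order $k+1$ and level $j$.
\end{compactenum}
In both cases the new machine accepts from the one-element stack $[v]$ if and only if $M$ accepts from $v$.
\end{lemma}
\begin{proof}
The new machine keeps the stack of $M$ as its topmost order-$k$ stack, and stores a word below it. To append a letter, it marks the top character with that letter, performs $\op{copy}_{k+1}$,
and erases the mark from the new copy. The word can be read backwards using $\op{pop}_{k+1}$. For $k=0$ it simply pushes and pops letters.

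For part~1, simulate $M$ by logging, and store the log as this word. Guesses are existential, and the universal choices of $M$ remain universal. When $M$ accepts, check the log. An accepting tree
of $M$ gives one for the new machine, by guessing truthfully. Conversely, in an accepting tree of the new machine every branch has a correct log, so the tree projects to an accepting tree of $M$.

For part~2, first append an end marker, and then traverse a computation tree of $M$ depth first. At a universal state, append the input position, the work tape and the second successor state, and
continue with the first successor. At an accepting state, perform $\op{pop}_{k+1}$, and accept if this exposes the end marker. Otherwise, read back the last saved data. After its mark is erased, the
order-$k$ stack then on top is the one that $M$ had when these data were saved. Continue from there.
\end{proof}

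\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the equality $\mathrm{ASPACE}(s)=\mathrm{DTIME}(2^{O(s)})$ for $s\ge\log$~\cite{CKS81}. For suitable $\kappa$, it shows that $L$ is accepted by an alternating machine of order $0$ and level
$d(n-1)$. Apply part~1 of Lemma~\ref{lem:trade} $n-1$ times, and then part~2. This gives a non-deterministic machine $K_1$ of order $n$ and level $(d-1)(n-1)$ that accepts $L$.

Suppose $t<d$ and $K_t$ has level $j=(d-t)(n-1)$. An alternating machine of order $1$ and level $j-1$ can check a log for $K_t$ that is given on its stack. Apply part~1 of the lemma $n-2$ times, and then
part~2. We obtain a non-deterministic machine $K_{t+1}$ of order $n$ and level $j-(n-1)$. When started with a log for $K_t$ as its only order-$1$ stack, it accepts if and only if the log is correct. The last
machine $K_d$ has level $0$. None of the machines depends on $z$.

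Given $z$, we build a system that works in $d$ phases. In phase $t<d$ it simulates $K_t$ by logging, using stack $t$ as the stack of $K_t$ and pushing the log onto stack $t+1$. In phase $d$ it simulates $K_d$
on stack $d$, keeping the work tape in the control state. A phase ends when its machine accepts, after which the system empties that machine's stack. The target state is entered after phase $d$. The position of
the input head and a tape of level $0$ have polynomially many values, so the system can be built in polynomial time.

To make a stack easy to empty, the system prepares it before use. It pushes a fresh character $\$$, performs $\op{copy}_n$, and rewrites the top character to the bottom marker of the simulated machine. None of
these steps is consuming. The simulation blocks if it ever exposes $\$$ or the real bottom-of-stack character. To empty the stack, the system performs $\op{pop}_n$ until $\$$ is on top, and then performs $\op{pop}_1$.

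If $z\in L$, then each $K_t$ in turn has an accepting computation, and the system can guess its log truthfully. Phase $t$ consumes only from stack $t$, and all earlier stacks are empty at that point. So this run is
ordered and has $d$ phases.

Conversely, take any run that reaches the target. Phase $d$ is a real accepting computation of $K_d$, so the log written in phase $d-1$ is correct. Hence phase $d-1$ is a real accepting computation of $K_{d-1}$, and so
the log written in phase $d-2$ is correct. Continuing in this way, we find that $K_1$ accepts $z$.

Finally, phase $t$ touches only stacks $t$ and $t+1$, and leaves stack $t$ empty. We may therefore number the stacks modulo $2$. The run obtained for $z\in L$ still has $d$ phases, which proves the statement for two stacks.
\end{proof}

\end{document}
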